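\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcounter{condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newenvironment{Condition}{\begin{trivlist}\refstepcounter{condition}\item[]\textbf{Condition~\thecondition.}\ \itshape}{\end{trivlist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Q}{\mathds{Q}}
\newcommand{\E}{\mathds{E}}
\newcommand{\N}{\mathds{N}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
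\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\osc}{osc}

\title{On Stochastic Delay Differential Equations with Singular Drift and Memory in the Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
We prove strong existence and pathwise uniqueness for stochastic delay differential equations with singular drift whose non-degenerate diffusion coefficient is an arbitrary Lipschitz functional of the past. Bounded measurable drifts and the Krylov--R\"ockner class are admissible. Such equations need not be strong Feller. We show that, in the autonomous case, they are strong Feller up to a resolution which improves doubly exponentially in time, and that this form of the rate is optimal. Uniqueness of the invariant measure and, under a Lyapunov condition, exponential ergodicity follow. Zvonkin's transformation is not available here. It is replaced by a regularization estimate for martingales with path-dependent volatility.
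\end{abstract}

\section{Introduction}
This paper is concerned with the stochastic delay differential equation (SDDE)
\begin{equation}\label{eq}
\begin{aligned}
\dd X^x(t)&=B(t,X^x_t)\dd t+b(t,X^x(t))\dd t+\sigma(t,X^x_t)\dd W(t),\\
X^x_0&=x.
\end{aligned}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $X_t$ is the piece of the path over $[t-r,t]$. The functionals $B$ and $\sigma$ are Lipschitz, and $\sigma$ is bounded and non-degenerate. The drift $b$ is singular, for instance bounded and measurable, or in $L^q_{loc}(\R_{\geq0};L^p(\R^d))$ with $p,q\geq2$ and
\begin{equation}\label{pq}
\frac dp+\frac2q<1.
\end{equation}
The new feature is that $\sigma$ depends on the whole segment $X_t$ and not only on $X(t)$.

Without delay, strong well-posedness for bounded $b$ goes back to Zvonkin \cite{Zv} and Veretennikov \cite{Ver}. Krylov and R\"ockner \cite{KR} reached \eqref{pq} for additive noise, and Zhang \cite{Zhang} did so for Sobolev diffusion coefficients. Critical drifts were treated by Nam \cite{Nam} and by R\"ockner and Zhao \cite{RZ}. Recently, Hao and L\^e \cite{HL} obtained path-by-path uniqueness for multiplicative noise under \eqref{pq}, and Hess-Childs and Rowan \cite{HR} showed that pathwise uniqueness can fail for drifts of any negative regularity. A delay drift was added by Bachmann \cite{B1,B2,B3} and Huang \cite{Huang}; see also Wang, Yuan and Zhao \cite{WYZ}. In all these works the diffusion coefficient depends on the present state only. The obstacle is that Zvonkin's transformation solves a parabolic equation with leading coefficient $\sigma\sigma^\top$, and with memory this is a degenerate equation on path space. Zhao \cite{Zhao} admits random coefficients, but they must be given in advance, with H\"older bounds on the drift and on the Malliavin derivatives. For noise with memory, Kulik and Scheutzow \cite{KS} proved uniqueness in law for continuous drifts and diffusion coefficients of H\"older order above $1/2$. To our knowledge, pathwise uniqueness for \eqref{eq} was open even for bounded H\"older continuous $b$.

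For noise without memory, the strong Feller property on the space of segments was proved by Es-Sarhir, von Renesse and Scheutzow \cite{ERS}, by Wang and Yuan \cite{WY} and, with singular drift, by Bachmann \cite{B2,B3}. With memory it fails in general, because the initial segment may be recovered from the quadratic variation \cite{Sch}. Hairer, Mattingly and Scheutzow \cite{HMS} replaced it by asymptotic couplings, and Bao, Wang and Yuan \cite{BWY} by an asymptotic log-Harnack inequality. Kulik and Scheutzow \cite{KS} extended the ergodic theory to continuous, one-sided H\"older drifts. All these arguments need a pointwise bound on the difference of the drifts along two nearby paths.

We treat both well-posedness and ergodicity without any continuity of $b$. The common tool is Theorem \ref{key}, an estimate for martingales whose volatility can be forecast over a time $h$ with an error of order $\sqrt h$.

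\begin{Notation}
Fix $r>0$ and let $\Co:=C([-r,0],\R^d)$ carry the supremum norm $\norm{\cdot}_\infty$. We put $X_t(s):=X(t+s)$ for $s\in[-r,0]$. The segment at time $t$ of the stopped path $X(\cdot\wedge s)$ is denoted by $X_{t|s}$. The Euclidean and the Hilbert--Schmidt norm are both written $\abs{\cdot}$. We write $B_b(E)$ for the bounded Borel functions on $E$, and for $f\in B_b(\Co)$ we set
$$\osc_\delta(f):=\sup\{\abs{f(x)-f(y)}:\norm{x-y}_\infty\leq\delta\}.$$
\end{Notation}

\begin{Notation}
Fix any number $m>d/2$ and put
$$w_t(y):=t^{-d/2}\left(1+\frac{\abs y^2}t\right)^{-m},\qquad \En_{s,t}(f;z):=\int_s^t\int_{\R^d}\abs{f(u,y)}^2w_{u-s}(y-z)\dd y\dd u.$$
Let $g_A$ be the centered Gaussian density with covariance matrix $A$, let $H_hf:=g_{hI}*f$, and let
$$f^\eps(t,\cdot):=\1_{t>\eps}\,H_\eps f(t,\cdot).$$
\end{Notation}

\begin{Notation}
All coefficients are Borel measurable. As in \cite{KR}, a solution of \eqref{eq} is required to satisfy $\int_0^T\abs{b(t,X(t))}^2\dd t<\infty$ almost surely for every $T$. For bounded $b$ this is no restriction.
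\end{Notation}

\begin{Condition}\label{Csigma}
For every $T>0$ there is a $C_\sigma\geq1$ such that, for $t\leq T$ and $x,y\in\Co$,
$$C_\sigma^{-1}I\leq\sigma(t,x)\sigma(t,x)^\top\leq C_\sigma I,\qquad\abs{\sigma(t,x)-\sigma(t,y)}\leq C_\sigma\norm{x-y}_\infty.$$
\end{Condition}
\begin{Condition}\label{CB}
For every $T>0$ there is a $C_B$ such that, for $t\leq T$ and $x,y\in\Co$,
$$\abs{B(t,0)}\leq C_B,\qquad\abs{B(t,x)-B(t,y)}\leq C_B\norm{x-y}_\infty.$$
\end{Condition}
\begin{Condition}\label{Cb}
For every $T>0$,
$$\lim_{h\to0}\ \sup_{s\leq T,\,z\in\R^d}\En_{s,s+h}(b;z)=0.$$
\end{Condition}
\begin{Condition}\label{Caut}
The coefficients do not depend on time, and for some finite $p>d$ with $p\geq2$,
$$\sup_{z\in\R^d}\int_{\abs{y-z}\leq1}\abs{b(y)}^p\dd y<\infty.$$
\end{Condition}

We can now state the two main results.

\begin{Theorem}\label{wellposed}
Assume \eqref{Csigma}, \eqref{CB} and \eqref{Cb}. Then pathwise uniqueness holds for \eqref{eq}, and for every $x\in\Co$ there is a global strong solution $X^x$. For all $x\in\Co$, $T>0$ and $\alpha<1$,
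\begin{equation}\label{stab}
\lim_{y\to x}\ \norm{x-y}_\infty^{-\alpha}\sup_{0\leq t\leq T}\abs{X^y(t)-X^x(t)}=0\quad\text{in probability}.
\end{equation}
Moreover, for $0<t_1<\dots<t_n$ and $f\in B_b(\R^{nd})$,
\begin{equation}\label{fdd}
\lim_{y\to x}\E\abs{f(X^y(t_1),\dots,X^y(t_n))-f(X^x(t_1),\dots,X^x(t_n))}=0.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{feller}
Assume \eqref{Csigma}, \eqref{CB} and \eqref{Caut}, and put $P_tf(x):=\E f(X^x_t)$.
\begin{enumerate}
\item There are $C,c,\delta_0>0$ such that for all $f\in B_b(\Co)$, $t\geq r+1$ and $0<\delta\leq\delta_0$,
\begin{equation}\label{asf}
\osc_\delta(P_tf)\leq C\delta^c\norm f_\infty+\osc_{\delta^{\exp(ct)}}(f).
\end{equation}
\item There is at most one invariant probability measure. If it exists, the law of $X^x_t$ converges weakly to it for every $x\in\Co$.
\item Suppose that a Borel function $V:\Co\to\R_{\geq0}$ has bounded sublevel sets and satisfies $P_{t_0}V\leq\theta V+K$ for some $t_0,K>0$ and $\theta\in(0,1)$. Then an invariant probability measure $\pi$ exists, and there are $C,c>0$ with
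$$\abs{P_tf(x)-\pi(f)}\leq Ce^{-ct}\sqrt{1+V(x)}$$
for all $t\geq0$, $x\in\Co$ and all $1$-Lipschitz $f$ with $\norm f_\infty\leq1$.
\end{enumerate}
\end{Theorem}

Both theorems rest on an estimate for the following class of martingales.

\begin{Definition}\label{regular}
A martingale $U(t)=z+\int_0^t\varsigma(u)\dd W(u)$ on $[0,T]$ is called \emph{$\Lambda$-regular} if for every $s\in[0,T]$ there is an $\F_s\otimes\mathcal B([s,T])$-measurable matrix function $\varsigma^s$ such that $\varsigma\varsigma^\top$ and $\varsigma^s(\varsigma^s)^\top$ lie between $\Lambda^{-1}I$ and $\Lambda I$, and
$$\E\left[\abs{\varsigma(u)-\varsigma^s(u)}^2\,\middle|\,\F_s\right]\leq\Lambda(u-s),\qquad s\leq u\leq T.$$
A \emph{test process} is a measurable adapted process $\phi$ on $[0,T]$ with $\abs\phi\leq1$. For any process $\phi$ we put
$$[\phi]^2:=\sup_{0<h<T}\frac1h\,\E\int_h^T\abs{\phi(t)-\phi(t-h)}^2\dd t.$$
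\end{Definition}

\begin{Theorem}\label{key}
Let $U$ be $\Lambda$-regular with $U(0)=z$, and let $\En_{0,T}(f;z)<\infty$. Then for every real test process $\phi$ and $\eps\in(0,T)$,
\begin{align}
\abs{\E\int_0^T\phi(t)\,(f-f^\eps)(t,U(t))\dd t}&\leq C(1+[\phi])\sqrt{\eps\,\En_{0,T}(f;z)},\label{high}\\
\abs{\E\int_0^T\phi(t)\,\nabla f^\eps(t,U(t))\dd t}&\leq C(1+[\phi])\,\Theta_\eps(f;z),\label{low}
\end{align}
where $C=C(d,m,T,\Lambda)$. The number $\Theta_\eps(f;z)$, defined in \eqref{Theta}, does not depend on $U$ or $\phi$, and
\begin{equation}\label{littleo}
\sup_{\abs{z'-z}\leq\sqrt\eps}\Theta_\eps(f;z')^2=o\left(\log\frac1\eps\right)\quad\text{as }\eps\to0.
\end{equation}
\end{Theorem}

\begin{Remark}\label{examples}
For $p\in[2,\infty]$, H\"older's inequality gives
$$\En_{s,s+h}(b;z)\leq C\int_s^{s+h}\norm{b(u,\cdot)}_{L^p}^2(u-s)^{-d/p}\dd u.$$
Summing over unit cubes gives the same bound with uniformly local $L^p$-norms for bounded $h$. Hence \eqref{Cb} follows from \eqref{pq} and from \eqref{Caut}. It also holds in the critical Lorentz spaces $L^{q,2}(L^p)$ with $d/p+2/q=1$ and $p\geq2$, $q<\infty$. We do not cover the whole critical class $L^q(L^p)$, nor diffusion coefficients that are only Sobolev in the present state, and we do not know whether the distance in \eqref{stab} is of order $\norm{x-y}_\infty$.
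\end{Remark}

\begin{Remark}
Statement \eqref{fdd} is the improved strong Feller property of \cite{B2} for finitely many point values. For whole segments, the last term in \eqref{asf} cannot be dropped. Appendix \ref{optimal} gives an equation for which \eqref{asf} is false with $10^t$ in place of $\exp(ct)$.
\end{Remark}

\begin{Remark}
By Lemma \ref{uniform}, part 3 of Theorem \ref{feller} applies with $V(x)=\norm x_\infty$ whenever the deterministic equation $\bar x'(t)=B(\bar x_t)$, $\bar x_0=x$, satisfies $\norm{\bar x_{t_0}}_\infty\leq\theta\norm x_\infty+K$. An example is $B(x)=-x(0)+B_0(x)$ with $B_0$ bounded and Lipschitz. Nothing further is asked of $b$ and $\sigma$.
\end{Remark}

\section{Regularization by Martingales with Path-Dependent Volatility}
In this section $C$ depends only on $d,m,T,\Lambda$. After a translation we may assume $z=0$.

\subsection{Preliminaries}
We use the elementary bounds
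\begin{equation}\label{peetre}
w_t(y-y')\leq C\left(1+\frac{\abs{y'}^2}t\right)^mw_t(y),\qquad w_s\leq\left(\frac ts\right)^{d/2}w_t\quad(s\leq t).
\end{equation}
The functions $w_s$ and $w_t$ are comparable when $s$ and $t$ are. If the matrix $A$ is comparable to $\ell I$, then
\begin{equation}\label{gauss}
\abs{\nabla^kg_A}\leq C\ell^{-k/2}w_\ell,\qquad k\leq4.
\end{equation}
Write $\norm f_t^2:=\int\abs f^2w_t\dd y$ for a function $f$ on $\R^d$. The dual norm is $\norm\mu_{t,*}^2:=\int\abs\mu^2w_t^{-1}\dd y$.

\begin{Lemma}\label{weights}
One has $C^{-1}w_{s+t}\leq w_s*w_t\leq Cw_{s+t}$. If $\norm f_t<\infty$, then $\norm{H_hf-f}_t\to0$ as $h\to0$, and
$$\norm{\nabla^kH_hf}_t\leq Ch^{-k/2}\norm f_t\quad(h\leq t,\ k\leq4),\qquad\int_0^t\norm{\nabla H_hf}_t^2\dd h\leq C\norm f_t^2.$$
\end{Lemma}
\begin{proof}
Let $s\leq t$. The lower bound for the convolution follows from \eqref{peetre} by integrating over the ball of radius $\sqrt s$ only. For $\abs y^2\leq t$ the upper bound follows from $w_s*w_t\leq Ct^{-d/2}$. For $\abs y^2>t$ we have
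$$w_s*w_t(y)\leq C\big(w_s(y/2)+w_t(y/2)\big)\leq Ct^{m-d/2}\abs y^{-2m}\leq Cw_t(y).$$
The bounds for $\nabla^kH_h$ now follow from \eqref{gauss} and Jensen's inequality. It suffices to check the remaining claims for $f\in C_c^\infty$, for which the convergence is clear. The function $u=H_hf$ satisfies $\abs{\nabla u}^2=(\frac12\Delta-\partial_h)u^2$, and $\abs{\Delta w_t}\leq Ct^{-1}w_t$. Hence
$$\int_0^t\norm{\nabla H_hf}_t^2\dd h\leq\norm f_t^2+\frac Ct\int_0^t\norm{H_hf}_t^2\dd h\leq C\norm f_t^2.\qedhere$$
\end{proof}

\begin{Remark}\label{seminorm}
Three properties of $[\cdot]$ are used repeatedly. For test processes, $[\phi\psi]\leq[\phi]+[\psi]$. If $\psi$ has monotone paths with values in $[0,1]$, then $[\psi]\leq1$; this applies to $\1_{t<\tau}$ for a stopping time $\tau$. If $D$ is a square integrable martingale, then $[D]^2\leq\E D(T)^2$.
\end{Remark}

\subsection{Density Estimates}
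Let $U$ be $\Lambda$-regular and let $\phi$ be a real test process. Define the signed measure
$$\mu^\phi_t(\mathrm dy):=\E\left[\phi(t)\1_{U(t)\in\mathrm dy}\right],$$
and let $\mu_t$ be the law of $U(t)$. Studying a law by freezing the volatility over a last time step is an idea of Fournier and Printems \cite{FP} and of Debussche and Romito \cite{DR}. Bally and Caramellino \cite{BC} applied it to path-dependent equations. We freeze on all dyadic scales and compare consecutive ones, which avoids any loss of exponent.

\begin{Lemma}\label{telescope}
Let $0<h\leq t\leq T$ and $y\in\R^d$. Put $\ell_k:=2^kh$ and $s_k:=t+h-\ell_k$, and let $n$ be the largest integer with $\ell_n\leq t$. With $\omega_k:=w_{\ell_k}(y-U(s_k))$,
$$\abs{\Delta H_h\mu^\phi_t(y)}\leq\frac Ct\,\E\omega_n+C\sum_{k=1}^n\ell_k^{-1/2}\,\E\omega_k+C\sum_{k=0}^{n-1}\ell_k^{-1}\,\E\big[\abs{\phi(s_k)-\phi(s_{k+1})}\omega_k\big].$$
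\end{Lemma}
\begin{proof}
For $s\leq s'\leq t$ define
$$A_s(s'):=hI+\int_{s'}^t\varsigma^s(u)\varsigma^s(u)^\top\dd u,\qquad F(s):=\Delta g_{A_s(s)}(y-U(s)).$$
Then $\Delta H_h\mu_t^\phi(y)=\E[\phi(s_0)F(s_0)]$. Since $A_{s_k}(s_k)$ is comparable to $\ell_kI$, \eqref{gauss} gives $\abs{F(s_k)}\leq C\ell_k^{-1}\omega_k$.

Fix $k<n$ and write $s=s_{k+1}$, $s'=s_k$, $\ell=\ell_k=s'-s$ and $\E_s=\E[\,\cdot\,|\F_s]$. Let $\tilde U:=U(s)+\int_s^{s'}\varsigma^s\dd W$. Given $\F_s$, the increment $\tilde U-U(s)$ is centered Gaussian with covariance $A_s(s)-A_s(s')$. Therefore
$$F(s)=\E_s\,\Delta g_{A_s(s')}(y-\tilde U).$$
Regularity, used at $s$ and at $s'$, gives
$$\E_s|U(s')-\tilde U|^2\leq C\ell^2,\qquad\E_s\abs{A_{s'}(s')-A_s(s')}^2\leq C\ell^3.$$
All convex combinations of $A_{s'}(s')$ and $A_s(s')$ are comparable to $\ell I$, and $\partial_Ag_A=\frac12\nabla^2g_A$. By the mean value theorem, \eqref{gauss} and \eqref{peetre}, the difference $|F(s')-\Delta g_{A_s(s')}(y-\tilde U)|$ is at most
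$$C\left(\frac{|U(s')-\tilde U|}{\ell^{3/2}}+\frac{\abs{A_{s'}(s')-A_s(s')}}{\ell^2}\right)\left(1+\frac{\abs{U(s')-U(s)}^2+|\tilde U-U(s)|^2}\ell\right)^m\omega_{k+1}.$$
The middle factor has bounded conditional moments because the volatilities are bounded. The Cauchy--Schwarz inequality thus yields
$$\abs{\E_sF(s')-F(s)}\leq C\ell^{-1/2}\omega_{k+1}.$$
It remains to sum the identities
$$\E[\phi(s')F(s')]-\E[\phi(s)F(s)]=\E\big[(\phi(s')-\phi(s))F(s')\big]+\E\big[\phi(s)(\E_sF(s')-F(s))\big]$$
over $k<n$ and to use $\ell_n>t/2$.
\end{proof}

\begin{Lemma}\label{density}
For $0<t\leq T$, the law $\mu_t$ has a density bounded by $Cw_t$.
\end{Lemma}
\begin{proof}
By \eqref{peetre} and the moment bounds for $U$,
\begin{equation}\label{crude}
\E w_\ell(y-U(s))\leq C\left(\frac{s+\ell}\ell\right)^{d/2}w_{s+\ell}(y).
\end{equation}
Hence, for $\eps>0$, the number
$$K_\eps:=\sup\left\{\frac{\E w_\ell(y-U(s))}{w_{s+\ell}(y)}:0\leq s\leq T,\ \eps\leq\ell\leq T,\ y\in\R^d\right\}$$
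is finite. Apply Lemma \ref{telescope} with $\phi\equiv1$, use \eqref{crude} for its first term, and note that $s_k+\ell_k=t+h$. This gives
$$\abs{\Delta H_h\mu_t}\leq C\left(t^{-1}+K_\eps h^{-1/2}\right)w_t,\qquad\eps\leq h\leq t.$$
Let $\eps<h_*\leq T$. For $t>\eps$ put $h_1:=t\wedge h_*$ and write $H_\eps\mu_t=H_{h_1}\mu_t-\frac12\int_\eps^{h_1}\Delta H_h\mu_t\dd h$. Bounding the first term by \eqref{crude}, we obtain
\begin{equation}\label{boot}
H_\eps\mu_t\leq C\left((T/h_*)^{d/2}+K_\eps\sqrt{h_*}\right)w_{t+\eps}.
\end{equation}
For $t\leq\eps$ this holds directly by \eqref{crude}.

For $\ell\geq\eps$, \eqref{peetre} gives $w_\ell\leq Cw_\ell*g_{\eps I}$. Convolving \eqref{boot} with $w_\ell$ and using Lemma \ref{weights} therefore shows that
$$K_\eps\leq C(T/h_*)^{d/2}+C\sqrt{h_*}\,K_\eps.$$
Choose $h_*$ with $C\sqrt{h_*}\leq1/2$. Then $K_\eps$ is bounded uniformly in $\eps$, and we let $\eps\to0$ in \eqref{boot}.
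\end{proof}

\begin{Lemma}\label{besov}
One has $\|\mu_t^\phi\|_{t,*}\leq C$ and, for $0<h<T$,
$$\int_h^T\|\Delta H_h\mu_t^\phi\|_{t,*}^2\dd t\leq\frac{C(1+[\phi])^2}h.$$
\end{Lemma}
\begin{proof}
The first claim follows from $|\mu_t^\phi|\leq\mu_t\leq Cw_t$. By Lemmas \ref{density} and \ref{weights}, $\E\omega_k\leq Cw_t(y)$. Put $\xi_k:=\abs{\phi(s_k)-\phi(s_{k+1})}$. Then $(\E\xi_k\omega_k)^2\leq Cw_t(y)\,\E\xi_k^2\omega_k$, and $\int\omega_k\dd y=C$. So Lemma \ref{telescope} gives
$$\|\Delta H_h\mu_t^\phi\|_{t,*}\leq Ct^{-1}+Ch^{-1/2}+C\sum_{k\geq0}\1_{t\geq\ell_{k+1}}\,\ell_k^{-1}\left(\E\xi_k^2\right)^{1/2}.$$
Since $s_k-s_{k+1}=\ell_k$, we have $\int\1_{\ell_{k+1}\leq t\leq T}\,\E\xi_k^2\dd t\leq[\phi]^2\ell_k$. Take the norm in $L^2((h,T),\mathrm dt)$ and sum the geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Write $f(t)=f(t,\cdot)$ and $\En=\En_{0,T}(f;0)=\int_0^T\norm{f(t)}_t^2\dd t$. In \eqref{high}, the times $t\leq\eps$ contribute at most $C\int_0^\eps\norm{f(t)}_t\dd t\leq C\sqrt{\eps\En}$. For $t>\eps$,
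$$\langle f(t)-H_\eps f(t),\mu_t^\phi\rangle=-\frac12\int_0^\eps\langle f(t),\Delta H_h\mu^\phi_t\rangle\dd h.$$
By Lemma \ref{besov}, the integral of this over $t\in(\eps,T)$ is bounded by $C(1+[\phi])\sqrt\En\int_0^\eps h^{-1/2}\dd h$. This proves \eqref{high}.

Next, define
\begin{equation}\label{Theta}
e(h)^2:=\norm{f(h)}_h^2+\int_h^T\norm{\nabla H_{h/2}f(t)}_t^2\dd t,\qquad\Theta_\eps(f;0):=\int_\eps^T\frac{e(h)}{\sqrt h}\dd h.
\end{equation}
For a general center $z$, replace each $w_t$ by $w_t(\cdot-z)$. For $t>\eps$,
$$\langle\nabla H_\eps f(t),\mu_t^\phi\rangle=\langle\nabla H_tf(t),\mu_t^\phi\rangle-\frac12\int_\eps^t\langle\nabla H_{h/2}f(t),\Delta H_{h/2}\mu_t^\phi\rangle\dd h.$$
The first term is at most $Ct^{-1/2}\norm{f(t)}_t$. In the second term we integrate over $t\in(h,T)$ first and apply Lemma \ref{besov}. This proves \eqref{low}.

By Lemma \ref{weights}, $\int_0^Te(h)^2\dd h\leq C\En$. For $\eps<h_0<T$ we therefore have
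$$\Theta_\eps(f;0)\leq\norm e_{L^2(0,h_0)}\sqrt{\log(h_0/\eps)}+C\sqrt{\En\log(T/h_0)}.$$
As $h_0$ is arbitrary, $\Theta_\eps(f;0)^2=o(\log(1/\eps))$. Only weights $w_t$ with $t\geq\eps$ enter $\Theta_\eps$. By \eqref{peetre}, a shift of length at most $\sqrt\eps$ changes them by a bounded factor, and \eqref{littleo} follows.
\end{proof}

\begin{Corollary}\label{change}
Let $U$ be $\Lambda$-regular under $\Q$, and let $A^{-1}\leq\mathrm d\Prob/\mathrm d\Q\leq A$. Then \eqref{high} and \eqref{low} hold with $CA^{3/2}$ in place of $C$ when the expectation and $[\phi]$ are computed under $\Prob$.
\end{Corollary}
\begin{proof}
Let $D(t):=\E_\Q[\mathrm d\Prob/\mathrm d\Q\,|\,\F_t]$. Apply Theorem \ref{key} to the test process $\phi D/A$. By Remark \ref{seminorm}, $[\phi D/A]_\Q\leq[\phi]_\Q+1\leq\sqrt A\,[\phi]_\Prob+1$.
\end{proof}

\subsection{A Self-Bounding Lemma}
Theorem \ref{key} will be applied to test processes which are themselves driven by the singular integral. The next lemma closes this loop.

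\begin{Lemma}\label{self}
Let $\zeta$ be a continuous $\R^d$-valued test process on $[0,T]$ with
$$\mathrm d\zeta=a\dd t+\mathrm dN-\zeta\dd L.$$
Assume that $\E\int_0^T\abs a\dd t<\infty$, that $N$ is a continuous martingale with $v:=\E\operatorname{tr}\langle N\rangle_T<\infty$, and that $L$ is continuous and non-decreasing, starts at $0$ and grows only on $\{\abs\zeta=1\}$. Assume also that for all $\R^d$-valued test processes $\phi$,
\begin{equation}\label{hyp}
\abs{\E\int_0^T\phi\cdot a\dd t}\leq\Theta\,(1+[\phi]+[\zeta]).
\end{equation}
Then, with an absolute constant $C$,
$$[\zeta]^2+\E\abs{\zeta(T)}^2+\E L(T)\leq\E\abs{\zeta(0)}^2+C(\Theta+\Theta^2+v).$$
\end{Lemma}
\begin{proof}
If $\abs{\zeta(u)}=1$, then $(\zeta(u)-\zeta(s))\cdot\zeta(u)\geq0$. So It\^o's formula gives, for $s<t$,
$$\E\abs{\zeta(t)-\zeta(s)}^2\leq2\,\E\int_s^t(\zeta(u)-\zeta(s))\cdot a(u)\dd u+\E\operatorname{tr}\big(\langle N\rangle_t-\langle N\rangle_s\big).$$
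Put $s=t-h$, integrate over $t\in[h,T]$ and substitute $k=u-s$. We obtain
$$\E\int_h^T\abs{\zeta(t)-\zeta(t-h)}^2\dd t\leq4\int_0^h\E\int_0^T\phi_k\cdot a\dd u\dd k+hv,$$
where
$$\phi_k(u):=\tfrac12\big(\zeta(u)-\zeta(u-k)\big)\1_{[k,T-h+k]}(u).$$
Each $\phi_k$ is a test process. In particular $[\zeta]^2\leq4\E\int_0^T\abs a\dd t+v<\infty$. Moreover $[\phi_k]\leq[\zeta]+2$, so \eqref{hyp} yields $[\zeta]^2\leq4\Theta(3+2[\zeta])+v$. Hence $[\zeta]^2\leq C(\Theta+\Theta^2+v)$. Finally, It\^o's formula and \eqref{hyp} with $\phi=\zeta$ give
$$\E\abs{\zeta(T)}^2+2\E L(T)=\E\abs{\zeta(0)}^2+2\E\int_0^T\zeta\cdot a\dd t+v\leq\E\abs{\zeta(0)}^2+2\Theta(1+2[\zeta])+v.\qedhere$$
\end{proof}

\section{Application to Stochastic Delay Differential Equations}
\subsection{Outline of the Method}
Let $Z$ be the difference of two solutions which start at distance at most $\delta$, and let $S$ be the running maximum of $\delta\vee\abs Z$. Then $\zeta=Z/S$ is a process reflected in the unit ball, and its reflection term is $L=\log(S/\delta)$. We split $b$ at the spatial scale $\delta$.
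\begin{enumerate}
\item By \eqref{high}, the rough part $b-b^{\delta^2}$ moves $Z$ only by an amount of order $\delta$.
\item By \eqref{low}, the smooth part satisfies \eqref{hyp} with $\Theta^2=o(\log(1/\delta))$.
\item Lemma \ref{self} gives $\E L(T)=o(\log(1/\delta))$. This is too little for $\abs Z$ to climb from $\delta$ to $\delta^\alpha$.
\end{enumerate}
Logarithmic functionals of this kind were introduced for ODEs by Crippa and De Lellis \cite{CDL}. Bouchut and Crippa \cite{BoC} and, for SDEs, Champagnat and Jabin \cite{CJ} used that a bound $o(\log(1/\delta))$ suffices. Those works need some differentiability of the drift. The convex combinations of two solutions which appear below were used for additive noise by Fedrizzi and Flandoli \cite{FF}.

For Theorem \ref{feller} we follow the control-and-reimburse scheme of \cite{HMS,KS}. The new step is to steer a solution of a \emph{mollified} equation towards $X^x$. By \eqref{high}, the rough part of the drift can be followed at a small cost, although it is not small pointwise.

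\subsection{A-priori Estimates, Uniqueness and Existence}
Assume \eqref{Csigma}, \eqref{CB} and \eqref{Cb}, and fix $T>0$. Constants may now depend on $d,m,T,C_\sigma,C_B$ and the rate of convergence in \eqref{Cb}. Cutting $[0,T]$ into short intervals and using $w_u\leq Cw_{u-s}*w_s$ shows that $\sup_z\En_{0,T}(b;z)\leq C$.

Let $M^x$ be the strong solution of $\mathrm dM^x(t)=\sigma(t,M^x_t)\dd W(t)$ with $M^x_0=x$. Put
\begin{align*}
a^x(t)&:=\sigma(t,M^x_t)^{-1}\big(B(t,M^x_t)+b(t,M^x(t))\big),\\
D^x(t)&:=\exp\left(\int_0^ta^x\cdot\mathrm dW-\frac12\int_0^t\abs{a^x}^2\dd s\right).
\end{align*}

\begin{Lemma}\label{apriori}
The martingale $M^x$ is $\Lambda$-regular with $\Lambda=\Lambda(d,C_\sigma)$. For $s<t\leq T$, the conditional density of $M^x(t)$ given $\F_s$ is at most $Cw_{t-s}(\cdot-M^x(s))$. For every $k>0$,
$$\E\exp\left(k\int_0^T\abs{b(t,M^x(t))}^2\dd t\right)\leq C_k,$$
with $C_k$ independent of $x$. Moreover, $D^x$ is a martingale, and \eqref{eq} has a weak solution on $[0,T]$.
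\end{Lemma}
\begin{proof}
Take $\varsigma^s(u):=\sigma(u,M^x_{u|s})$. Then
$$\abs{\sigma(u,M^x_u)-\varsigma^s(u)}\leq C_\sigma\sup_{s\leq u'\leq u}\abs{M^x(u')-M^x(s)},$$
and Doob's inequality gives regularity. The density bound is Lemma \ref{density} for the equation restarted at time $s$. It implies
$$\E\left[\int_s^t\abs{b(u,M^x(u))}^2\dd u\,\middle|\,\F_s\right]\leq C\sup_z\En_{s,t}(b;z),$$
so the exponential moments follow from \eqref{Cb} and Lemma \ref{khas}. Since $\sigma$ is bounded, we also have
\begin{equation}\label{supM}
\E\exp\Big(c\sup_{t\leq T}\abs{M^x(t)-x(0)}^2\Big)\leq C
\end{equation}
for some $c>0$. Thus Novikov's condition holds for $a^x$ on all sufficiently short intervals, and $D^x$ is a martingale by Lemma \ref{girsanov}. Under $D^x(T)\dd\Prob$, the process $M^x$ is a weak solution.
\end{proof}

The next proposition contains both uniqueness and stability. Put $\eta_0:=\frac12C_\sigma^{-3/2}$. If $\norm{\xi-\xi'}_\infty\leq\eta_0$, then every convex combination of $\sigma(t,\xi)$ and $\sigma(t,\xi')$ has its singular values in $[\frac12C_\sigma^{-1/2},C_\sigma^{1/2}]$.

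\begin{Proposition}\label{logest}
Fix $x\in\Co$, $\alpha\in(0,1)$ and $R\geq1$. Let $X$ and $Y$ solve \eqref{eq} on $[0,T]$ with the same filtration and Brownian motion, where $X_0=x$, $Y_0=y$ and $\norm{x-y}_\infty\leq\delta$. Denote their total drifts by $\beta^X$ and $\beta^Y$, and put
$$\vartheta:=T\wedge\inf\{t:\abs{X(t)-Y(t)}\geq\eta_0\},\qquad I(t):=\int_0^t\left(|\beta^X|^2+|\beta^Y|^2\right)\dd s.$$
Then
$$\Prob\Big(\sup_{0\leq t\leq T}\abs{X(t)-Y(t)}\geq\delta^\alpha\Big)\leq\Prob(I(\vartheta)\geq R)+\frac CR+o(1)\quad\text{as }\delta\to0.$$
The term $o(1)$ depends on $x$, $\alpha$, $R$, $T$ and the coefficients, but not on $y$, $X$ or $Y$.
\end{Proposition}
\begin{proof}
Let $\delta$ be so small that $\delta^\alpha<\eta_0$ and $\eps:=\delta^2<T$.

\emph{Step 1: localization.} Let $\tau_1:=\vartheta\wedge\inf\{t:I(t)\geq R\}$. For $\theta\in[0,1]$ define
$$\gamma^\theta(t):=\1_{t<\tau_1}\big(\theta\sigma(t,X_t)+(1-\theta)\sigma(t,Y_t)\big)^{-1}\big(\theta\beta^X(t)+(1-\theta)\beta^Y(t)\big).$$
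We have $|\gamma^\theta|+|\partial_\theta\gamma^\theta|\leq C\1_{t<\tau_1}(|\beta^X|+|\beta^Y|)$. Hence $\Xi(t):=(\int_0^t\gamma^\theta\cdot\mathrm dW)_{\theta\in[0,1]}$ is a continuous martingale in the Hilbert space $W^{1,2}(0,1)$, with $\E\sup_t\norm{\Xi(t)}^2\leq CR$. Put
$$\tau:=\tau_1\wedge\inf\{t:\norm{\Xi(t)}\geq R\}.$$
Then $\Prob(\tau<\tau_1)\leq C/R$. Since $W^{1,2}(0,1)$ embeds into $C([0,1])$, the densities
$$\frac{\mathrm d\Q^\theta}{\mathrm d\Prob}:=\exp\left(-\int_0^\tau\gamma^\theta\cdot\mathrm dW-\frac12\int_0^\tau|\gamma^\theta|^2\dd t\right)$$
lie between $A^{-1}$ and $A:=e^{CR}$ for all $\theta$. Under $\Q^\theta$, the process $W^\theta(t):=W(t)+\int_0^{t\wedge\tau}\gamma^\theta\dd s$ is a Brownian motion.

\emph{Step 2: the interpolating martingales.} Set
\begin{align*}
\varsigma_\theta(u)&:=\theta\sigma(u,X_{u|\tau})+(1-\theta)\sigma(u,Y_{u|\tau}),\\
U^\theta(t)&:=\theta x(0)+(1-\theta)y(0)+\int_0^t\varsigma_\theta\dd W^\theta.
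\end{align*}
Then $U^\theta=\theta X+(1-\theta)Y$ on $[0,\tau]$. Define $\varsigma_\theta^s$ like $\varsigma_\theta$, with $\tau\wedge s$ in place of $\tau$. Both are uniformly elliptic by the choice of $\eta_0$. As $I(\tau)\leq R$,
$$\E\Big[\sup_{s\leq u'\leq u}\abs{X(u'\wedge\tau)-X(s\wedge\tau)}^2\,\Big|\,\F_s\Big]\leq CR(u-s),$$
and the same holds for $Y$. Passing to $\Q^\theta$ costs at most a factor $A^2$. So $U^\theta$ is $\Lambda$-regular under $\Q^\theta$, where $\Lambda$ depends on $R$ but not on $\theta$ or $\delta$. Thus Corollary \ref{change} applies to every $U^\theta$.

\emph{Step 3: the logarithmic estimate.} Put
$$Z(t):=X(t\wedge\tau)-Y(t\wedge\tau),\quad S(t):=\delta\vee\sup_{0\leq s\leq t}\abs{Z(s)},\quad\zeta:=\frac ZS,\quad L:=\log\frac S\delta.$$
Then $L$ grows only on $\{\abs\zeta=1\}$, and $\mathrm d\zeta=a\dd t+\mathrm dN-\zeta\dd L$ with
$$a=\1_{t<\tau}\frac{\beta^X-\beta^Y}S,\qquad\mathrm dN=\1_{t<\tau}\frac{\sigma(t,X_t)-\sigma(t,Y_t)}S\dd W.$$
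For $t<\tau$ we have $\norm{X_t-Y_t}_\infty\leq S(t)$. Hence $\operatorname{tr}\langle N\rangle_T\leq C$. Also $\int_0^T\abs a\dd t\leq\delta^{-1}\sqrt{2RT}$, and for $t<\tau$,
\begin{align*}
a(t)={}&\frac{B(t,X_t)-B(t,Y_t)}{S(t)}+\frac{e^{-L(t)}}\delta\Big((b-b^\eps)(t,U^1(t))-(b-b^\eps)(t,U^0(t))\Big)\\
&+\int_0^1(\zeta(t)\cdot\nabla)b^\eps(t,U^\theta(t))\dd\theta.
\end{align*}
Let $\phi$ be an $\R^d$-valued test process. The first term is bounded by $C_B$. To the second term apply \eqref{high} with the test processes $\phi_i\,e^{-L}\1_{t<\tau}$, noting that $\sqrt\eps=\delta$. To the third apply \eqref{low} with $\phi_i\zeta_j\1_{t<\tau}$, for each $\theta$. By Remark \ref{seminorm}, we obtain \eqref{hyp} with
$$\Theta=C_R\Big(1+\max_i\sup_{\abs{z-x(0)}\leq\delta}\Theta_{\delta^2}(b_i;z)\Big).$$
Lemma \ref{self} and \eqref{littleo} give $\E L(T)=o(\log(1/\delta))$. By Markov's inequality,
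$$\Prob(S(T)\geq\delta^\alpha)\leq\frac{\E L(T)}{(1-\alpha)\log(1/\delta)}=o(1).$$
Finally, if $S(T)<\delta^\alpha$, $\tau=\tau_1$ and $I(\vartheta)<R$, then $\tau=\vartheta$ and $\abs{Z(\vartheta)}<\eta_0$. So $\tau=T$ on this event, and $\sup_{0\leq t\leq T}\abs{X(t)-Y(t)}<\delta^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wellposed}, uniqueness and existence]
Apply Proposition \ref{logest} with $y=x$. Let $\delta\to0$ and then $R\to\infty$. Since $I(T)<\infty$ almost surely, $X=Y$ on $[0,T]$. By Lemma \ref{apriori} and Theorem \ref{YW}, there is a strong solution on $[0,T]$. By uniqueness, these solutions combine to a global one.
\end{proof}

Uniqueness in law holds as well. Hence, for every Borel function $F\geq0$ on $C([-r,T],\R^d)$,
\begin{equation}\label{law}
\E F(X^x)=\E\left[D^x(T)F(M^x)\right].
\end{equation}

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{wellposed}, statements \eqref{stab} and \eqref{fdd}]
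For a path $\omega$ let $\vartheta_K(\omega):=T\wedge\inf\{t\geq0:\abs{\omega(t)}\geq K\}$, and let $\norm y_\infty\leq K$. The drift $B$ is bounded up to time $\vartheta_K$. So Lemmas \ref{apriori} and \ref{girsanov} give
\begin{equation}\label{Dsquare}
\E D^y(\vartheta_K(M^y))^2\leq C_K.
\end{equation}
By \eqref{law} and the Cauchy--Schwarz inequality,
$$\E\int_0^{\vartheta_K(X^y)}\abs{B(t,X^y_t)+b(t,X^y(t))}^2\dd t\leq C_K.$$
Take $X=X^x$ and $Y=X^y$ in Proposition \ref{logest}. On the event $\sup_{t\leq T}\abs{X^x(t)}\leq K-1$, which does not depend on $y$, we have $\vartheta\leq\vartheta_K(X^y)$. Therefore the variables $I(\vartheta)$ are tight, uniformly for $y$ near $x$. Choosing $\delta=\norm{x-y}_\infty$ and letting first $y\to x$ and then $R\to\infty$, we find
$$\Prob\Big(\sup_{0\leq t\leq T}\abs{X^y(t)-X^x(t)}\geq\norm{x-y}_\infty^\alpha\Big)\to0$$
for every $\alpha\in(0,1)$. This is \eqref{stab}.

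Now let $T=t_n$. By Lemma \ref{apriori}, the vector $(M^y(t_i))_{i\leq n}$ has a density bounded uniformly in $y$. By \eqref{law} and \eqref{Dsquare}, every Borel set $\Gamma\subset\R^{nd}$ satisfies
$$\Prob\big((X^y(t_i))_{i\leq n}\in\Gamma\big)\leq C_K\operatorname{Leb}(\Gamma)^{1/2}+\Prob(\vartheta_K(X^y)<T).$$
By \eqref{stab}, the last term is small for $y$ near $x$ if $K$ is large. Lusin's theorem provides a continuous function, bounded by $\norm f_\infty$, which equals $f$ outside a set $\Gamma$ of arbitrarily small measure. For that function \eqref{fdd} follows from \eqref{stab}. Hence it holds for $f$.
\end{proof}

\subsection{Asymptotic Strong Feller Property and Ergodicity}
From now on assume \eqref{Csigma}, \eqref{CB} and \eqref{Caut}, and put $\nu:=d/p<1$. Uniqueness in law and \eqref{stab} imply in the usual way that $(X^x_t)_{t\geq0}$ is a Markov process with the Feller property.

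To obtain bounds that are uniform in $x$, we subtract the solution of $\bar x'(t)=B(\bar x_t)$, $\bar x_0=x$. The process $\hat X:=X^x-\bar x$ solves \eqref{eq} with initial value $0$ and coefficients
$$\hat B(t,\xi):=B(\xi+\bar x_t)-B(\bar x_t),\qquad\hat b(t,z):=b(z+\bar x(t)),\qquad\hat\sigma(t,\xi):=\sigma(\xi+\bar x_t).$$
By Remark \ref{examples}, these satisfy \eqref{Csigma}--\eqref{Cb} uniformly in $x$.

\begin{Lemma}\label{uniform}
Let $\gamma(t):=\sigma(X^x_t)^{-1}(\hat B(t,\hat X_t)+b(X^x(t)))$. For every $T>0$ there are $c,C>0$, independent of $x$, with
$$\E\exp\Big(c\sup_{t\leq T}|\hat X(t)|^2\Big)+\E\exp\left(c\int_0^T\abs\gamma^2\dd t\right)\leq C.$$
\end{Lemma}
\begin{proof}
Let $\hat a$ and $\hat D$ be the processes $a^0$ and $D^0$ belonging to the shifted coefficients. By Lemma \ref{apriori} and \eqref{supM}, there is a $T_0>0$, independent of $x$, with $\E\exp(6\int_0^{T_0}\abs{\hat a}^2\dd t)\leq C$. Hence $\E\hat D(T_0)^2\leq C$ by Lemma \ref{girsanov}. Then \eqref{law}, the Cauchy--Schwarz inequality and Lemma \ref{apriori} give
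$$\sup_x\E\exp\left(\int_0^{T_0}\abs{b(X^x(t))}^2\dd t\right)<\infty.$$
The Markov property extends this from $T_0$ to $T$. By Gronwall's lemma,
$$\sup_{t\leq T}|\hat X(t)|^2\leq C\int_0^T\abs{b(X^x(t))}^2\dd t+C\sup_{t\leq T}\abs{\int_0^t\sigma(X^x_s)\dd W(s)}^2.$$
The last supremum has an exponential moment because $\sigma$ is bounded. Both claims follow.
\end{proof}

\begin{Proposition}\label{coupling}
For every $T\geq r+1$ there are $\kappa,c,\delta_0\in(0,1/2)$ with the following property. If $\norm{x-y}_\infty\leq\delta\leq\delta_0$ and $r+1\leq t\leq T$, then there is a coupling $(\xi,\xi')$ of the laws of $X^x_t$ and $X^y_t$ with
$$\Prob\left(\norm{\xi-\xi'}_\infty>\delta^{1+\kappa}\right)\leq\delta^c.$$
\end{Proposition}
\begin{proof}
Choose $\kappa\in(0,1/10]$ with $(1+5\kappa)(1+\nu)\leq2-\kappa$, and set
$$\eps:=\delta^{2+10\kappa},\qquad\varrho:=\delta^{1+2\kappa},\qquad A:=\delta^{-\kappa},\qquad\lambda:=\eps^{-(1+\nu)/2}.$$
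Then $\delta^{-1}\leq\lambda\leq\delta^{\kappa-2}$. By \eqref{gauss} and Remark \ref{examples}, $b^\eps$ is bounded and $\abs{\nabla b^\eps}\leq C\lambda$. Write $X=X^x$. Below, $\delta$ is small, and the constants $C,c>0$ do not depend on $x,y,\delta$.

\emph{Step 1: the rough part of the drift.} With $\gamma$ from Lemma \ref{uniform}, let
$$G(t):=\exp\left(-\int_0^t\gamma\cdot\mathrm dW-\frac12\int_0^t\abs\gamma^2\dd s\right),\qquad\tau_0:=T\wedge\inf\{t:G(t)\notin(A^{-1},A)\}.$$
Lemma \ref{uniform} and the exponential martingale inequality give
$$\Prob(\tau_0<T)\leq\Prob\left(\int_0^T\abs\gamma^2\dd s>\log A\right)+2A^{-1/8}\leq C\delta^c.$$
Under $\mathrm d\Q:=G(\tau_0)\dd\Prob$, the process $W^\Q(t):=W(t)+\int_0^{t\wedge\tau_0}\gamma\dd s$ is a Brownian motion. Let $U$ solve $\mathrm dU=\hat\sigma(t,U_t)\dd W^\Q$ with $U_0=0$. Then $U=\hat X$ on $[0,\tau_0]$. By Lemma \ref{apriori}, $U$ is $\Lambda$-regular under $\Q$ with a fixed $\Lambda$. Define
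$$J(t):=\int_0^{t\wedge\tau_1}\big(b(X(s))-b^\eps(s,X(s))\big)\dd s,$$
where $\tau_1$ is the minimum of $\tau_0$ and the first time at which the unstopped integral has norm $\varrho$. Before $\tau_1$ the integrand equals $(\hat b-\hat b^\eps)(s,U(s))$. By \eqref{high} and Corollary \ref{change}, the process $\zeta:=J/\varrho$ satisfies the assumptions of Lemma \ref{self} with $N=0$, $L=0$ and
$$\Theta=CA^{3/2}\sqrt\eps/\varrho\leq C\delta^\kappa.$$
Hence $[\zeta]^2+\E\abs{\zeta(T)}^2\leq C\delta^\kappa$. In particular, $\Prob(\tau_1<T)\leq C\delta^c$.

Extend $J$ by $0$ to negative times, and put
$$J^\lambda(t):=\int_0^te^{-\lambda(t-s)}\dd J(s)=\int_0^\infty\lambda e^{-\lambda h}\big(J(t)-J(t-h)\big)\dd h.$$
The bound on $[\zeta]$ gives $\E\int_0^T\abs{J(t)-J(t-h)}^2\dd t\leq C\varrho^2h$ for all $h>0$. By Jensen's inequality,
\begin{equation}\label{Jlambda}
|J^\lambda|\leq2\varrho,\qquad\E\int_0^T|J^\lambda(t)|^2\dd t\leq\frac{C\varrho^2}\lambda.
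\end{equation}

\emph{Step 2: the control.} Let $Y$ solve the equation with Lipschitz coefficients
\begin{align*}
\mathrm dY(t)&=\big(B(Y_t)+b^\eps(t,Y(t))+\1_{t<\tau}u(t)\big)\dd t+\sigma(Y_t)\dd W(t),\qquad Y_0=y,\\
u(t)&:=\lambda Z(t)+b^\eps(t,X(t))-b^\eps(t,Y(t))+B(X_t)-B(Y_t),
\end{align*}
where $Z:=X-Y$ and $\tau:=\tau_1\wedge\inf\{t:\abs{Z(t)}\geq2\delta\}$. For $t\leq\tau$,
$$Z(t)=e^{-\lambda t}Z(0)+J^\lambda(t)+N^\lambda(t),$$
with
$$N^\lambda(t):=\int_0^te^{-\lambda(t-s)}\1_{s<\tau}\big(\sigma(X_s)-\sigma(Y_s)\big)\dd W(s).$$
The difference of the diffusion coefficients here is bounded by $C\delta$. By Lemma \ref{damped},
$$\Prob\Big(\sup_{t\leq T}|N^\lambda(t)|>\varrho\Big)\leq\frac{C\delta^4}{\lambda\varrho^4}\leq C\delta^{1-8\kappa}.$$
Suppose that $\tau_1=T$ and $\sup_{t\leq T}|N^\lambda(t)|\leq\varrho$. Then $\abs{Z(t)}\leq e^{-\lambda t}\delta+3\varrho<2\delta$ for $t\leq\tau$. So $\tau=T$, and $\abs Z\leq4\varrho$ on $[1,T]$. We conclude that
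\begin{equation}\label{close}
\Prob\left(\norm{X_t-Y_t}_\infty>4\varrho\right)\leq C\delta^c,\qquad r+1\leq t\leq T.
\end{equation}

\emph{Step 3: the cost of the control.} Before $\tau$ we have $\abs u\leq C\lambda\abs Z+C\delta$. By \eqref{Jlambda} and Lemma \ref{damped},
$$\E\int_0^\tau\abs u^2\dd t\leq C\lambda^2\,\frac{\delta^2+\varrho^2}\lambda+C\delta^2\leq C\delta^\kappa.$$
Let $\Pi$ be the law of the segment at time $t$ of the solution with $u=0$ and initial value $y$. It does not depend on $x$. The control is bounded, so Girsanov's theorem and Lemma \ref{girsanov} show that the law of $Y_t$ is within $C\delta^{\kappa/2}$ of $\Pi$ in total variation.

Together with \eqref{close}, this gives a coupling of the law of $X^x_t$ with $\Pi$ under which the distance exceeds $4\varrho$ with probability at most $C\delta^c$. The same construction with $x=y$, and the same $\delta$, couples the law of $X^y_t$ with $\Pi$. Glue the two couplings along $\Pi$. Since $8\varrho\leq\delta^{1+\kappa}$ for small $\delta$, the claim follows after decreasing $c$ and $\delta_0$.
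\end{proof}

\begin{Lemma}\label{support}
For $t\geq r+1$, $\xi\in\Co$ and $\eta,R>0$,
$$\inf_{\norm x_\infty\leq R}\Prob\left(\norm{X^x_t-\xi}_\infty<\eta\right)>0.$$
\end{Lemma}
\begin{proof}
We may assume that $\xi$ is Lipschitz. Let $\psi$ be affine on $[0,t-r]$ with $\psi(0)=x(0)$ and $\psi_t=\xi$. Its Lipschitz constant is bounded for $\norm x_\infty\leq R$. Add the drift $\psi'+\lambda(\psi-M)$ to the equation for $M^x$, and switch it off when $\abs{M-\psi}$ reaches $\eta$. By Lemma \ref{damped}, for a large $\lambda$ independent of $x$, it stays on throughout $[0,t]$ with probability at least $1/2$. The added drift is bounded uniformly in $x$. So part 4 of Lemma \ref{girsanov} gives the claim with $M^x$ in place of $X^x$. By Lemma \ref{apriori}, $\E\int_0^t\abs{a^x}^2\dd s$ is bounded for $\norm x_\infty\leq R$. A second application of part 4, together with \eqref{law}, finishes the proof.
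\end{proof}

\begin{proof}[Proof of Theorem \ref{feller}]
\emph{Part 1.} Proposition \ref{coupling} with $T=2(r+1)$ gives
$$\osc_\delta(P_sf)\leq2\delta^c\norm f_\infty+\osc_{\delta^{1+\kappa}}(f),\qquad r+1\leq s\leq2(r+1).$$
Let $n:=\lfloor t/(r+1)\rfloor$ and apply this $n$ times with $s=t/n$. We obtain
$$\osc_\delta(P_tf)\leq2\norm f_\infty\sum_{k\geq0}\delta^{c(1+\kappa)^k}+\osc_{\delta^{(1+\kappa)^n}}(f).$$
The sum is at most $C\delta^c$, and $n\geq t/(2r+2)$. This gives \eqref{asf} with a smaller $c$.

\emph{Part 2.} Let $\pi$ be invariant and let $f$ be bounded and Lipschitz. By \eqref{asf}, the functions $P_tf$, $t\geq r+1$, are equicontinuous. So every sequence of times tending to infinity has a subsequence $(t_n)$ along which $P_{t_n}f$ converges pointwise to a continuous function $g$. The map $t\mapsto\pi((P_tf)^2)$ is non-increasing. With $s=r+1$ it follows that
$$\pi\left((P_sg)^2\right)=\lim_n\pi\left((P_{t_n+s}f)^2\right)=\lim_n\pi\left((P_{t_n}f)^2\right)=\pi(g^2)=\pi\left(P_s(g^2)\right).$$
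Hence $g(X^x_s)$ has variance zero for some $x$. By Lemma \ref{support}, $g$ is constant, so $g=\pi(g)=\pi(f)$. Thus $P_tf(x)\to\pi(f)$ for all $x$, which also determines $\pi$.

\emph{Part 3.} We use the argument of the weak Harris theorem in \cite{HMS}. Choose a multiple $t_*\geq r+1$ of $t_0$ and enlarge $K$ so that $P_{t_*}V\leq V/4+K$. Take $\kappa,c,\delta_0$ from Proposition \ref{coupling} with $T=t_*+r+1$. For $\delta_1\leq\delta_0$ put
$$\mathsf d(x,y):=1\wedge\left(\norm{x-y}_\infty/\delta_1\right)^{c/2},\qquad v:=V(x)+V(y).$$
We couple the laws of $X^x_{t_*}$ and $X^y_{t_*}$ by a pair $(\xi,\xi')$ as follows. If $\mathsf d(x,y)<1$, we use Proposition \ref{coupling} with $\delta=\norm{x-y}_\infty$. Then
$$\E\mathsf d(\xi,\xi')\leq\left(\delta_1^c+\delta_1^{\kappa c/2}\right)\mathsf d(x,y)\leq\tfrac12\mathsf d(x,y)$$
once $\delta_1$ is fixed small enough. Otherwise we take $\xi$ and $\xi'$ independent. By Lemma \ref{support}, there is an $\eta\in(0,1)$ such that $\E\mathsf d(\xi,\xi')\leq1-\eta$ in this case whenever $v\leq8K$.

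Put $\beta:=\eta/(4K)$ and $\mathsf e(x,y)^2:=\mathsf d(x,y)(1+\beta v)$. The Cauchy--Schwarz inequality gives
$$\big(\E\mathsf e(\xi,\xi')\big)^2\leq\E\mathsf d(\xi,\xi')\left(1+\beta(v/4+2K)\right)\leq\mathsf e(x,y)^2\cdot\begin{cases}3/4&\text{if }\mathsf d(x,y)<1,\\[2pt]\frac{1+\eta}{1+2\eta}&\text{if }\mathsf d(x,y)=1,\ v>8K,\\[2pt]1-\eta^2&\text{if }\mathsf d(x,y)=1,\ v\leq8K.\end{cases}$$
So $P_{t_*}$ contracts the seminorm $\norm f_{\mathsf e}:=\sup_{x\neq y}\abs{f(x)-f(y)}/\mathsf e(x,y)$ by a factor $\theta_*<1$. Consequently,
\begin{equation}\label{cauchy}
\abs{P_{(n+1)t_*}f(x)-P_{nt_*}f(x)}\leq C\theta_*^n\norm f_{\mathsf e}\sqrt{1+V(x)}.
\end{equation}
If $f$ is $1$-Lipschitz with $\norm f_\infty\leq1$, then $\norm f_{\mathsf e}\leq C$. Thus the laws of $X^x_{nt_*}$ form a Cauchy sequence in the bounded Lipschitz metric, which is complete. By the contraction, their limit $\pi$ does not depend on $x$. It is invariant because $P_s$ is Feller and commutes with $P_{t_*}$.

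Finally, Proposition \ref{coupling} gives $\norm{P_sf}_{\mathsf e}\leq C$ for $r+1\leq s\leq r+1+t_*$. For $t\geq r+1$ write $t=nt_*+s$ with such an $s$, and sum \eqref{cauchy} for the function $P_sf$ from $n$ to infinity. This is the stated bound. For $t<r+1$ it is trivial.
\end{proof}

\appendix
\section{Appendix}
We collect the standard results used above.

\begin{Lemma}[Khasminskii]\label{khas}
Let $f\geq0$ be progressively measurable, and let $h>0$. If $\E[\int_s^{(s+h)\wedge T}f\dd u\,|\,\F_s]\leq1/2$ for all $s\leq T$, then $\E\exp(\int_0^Tf\dd u)\leq2^{\lceil T/h\rceil}$.
\end{Lemma}
\begin{proof}
On an interval of length $h$, successive conditioning bounds the $n$-th conditional moment of the integral by $n!\,2^{-n}$. Sum the exponential series and iterate over the intervals.
\end{proof}

\begin{Lemma}\label{girsanov}
Let $D(t)=\exp(\int_0^ta\cdot\mathrm dW-\frac12\int_0^t\abs a^2\dd s)$ and $\mathrm d\Q=D(T)\dd\Prob$, and put $H:=\E\int_0^T\abs a^2\dd s$.
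\begin{enumerate}
\item If $\E\exp(\frac12\int_{t_{i-1}}^{t_i}\abs a^2\dd s)<\infty$ for each interval of a finite partition of $[0,T]$, then $D$ is a martingale.
\item $\E D(T)^2\leq(\E\exp(6\int_0^T\abs a^2\dd s))^{1/2}$.
\item If $D$ is a martingale, then $\abs{\Q(\Gamma)-\Prob(\Gamma)}\leq\frac12\sqrt H$ for all events $\Gamma$.
\item If $\Prob(\Gamma)\geq q>0$, then $\Q(\Gamma)\geq\frac q2\exp(-(2\sqrt H+H)/q)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part 1 is Corollary 3.5.14 in \cite{KaS}. Part 2 follows from the Cauchy--Schwarz inequality, and part 3 is Pinsker's inequality. For part 4, apply Markov's inequality to $\E\abs{\log D(T)}\leq\sqrt H+H/2$.
\end{proof}

\begin{Lemma}\label{damped}
Let $\lambda\geq1$, $\abs\varsigma\leq K$ and $N^\lambda(t)=\int_0^te^{-\lambda(t-s)}\varsigma(s)\dd W(s)$. Then
$$\E|N^\lambda(t)|^2\leq\frac{K^2}{\lambda},\qquad\E\sup_{t\leq T}|N^\lambda(t)|^4\leq\frac{C(d,T)K^4}\lambda.$$
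\end{Lemma}
\begin{proof}
The first bound is It\^o's isometry. The Burkholder--Davis--Gundy inequality gives $\E|N^\lambda(t)|^4\leq CK^4\lambda^{-2}$, and then the same bound for the supremum over $[t,t+1/\lambda]$. Sum over $\lceil\lambda T\rceil$ such intervals.
\end{proof}

\begin{Theorem}[Yamada--Watanabe]\label{YW}
Consider a stochastic equation with Borel, non-anticipating coefficients, and admit only solutions whose paths lie almost surely in a given Borel set. If a weak solution exists and pathwise uniqueness holds, then the solution is strong and unique in law.
\end{Theorem}
\begin{proof}
See \cite{Kurtz}, where the path constraint can be made part of the equation.
\end{proof}

\section{Optimality of the Doubly Exponential Rate}\label{optimal}
The following is a quantitative form of the reconstruction argument of \cite{Sch}. Let $d=r=1$ and $g:=2+\tanh$, and consider
$$\mathrm dX(t)=g(X(t-1))\dd W(t).$$
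Real numbers are identified with constant segments.

\begin{Proposition}
For every $n\in\N$ there is a $C_n$ with the following property. For each $\delta\in(0,1]$ there is a function $f:\Co\to[0,1]$ with Lipschitz constant at most $C_n\delta^{-9^n}$ and $P_nf(0)-P_nf(\delta)\geq1/2$. In particular, \eqref{asf} fails with $10^t$ in place of $\exp(ct)$.
\end{Proposition}
\begin{proof}
Let $I\subset[0,n]$ be a dyadic interval of length $2^{-j}$. For a path $\omega$, let $V_I(\omega)$ be the sum of its squared increments over the $2^j$ subintervals of length $4^{-j}$. For a solution $X$, the difference $V_I(X)-\int_Ig(X(t-1))^2\dd t$ is a sum of $2^j$ martingale differences, each of $L^8$-norm at most $C4^{-j}$. So its $L^8$-norm is at most $C2^{-3j/2}$.

Let $G$ be the set of paths on $[-1,n]$ which are bounded by $K$, are $\frac14$-H\"older with constant $K$, and satisfy
$$\abs{V_I(\omega)-\int_Ig(\omega(t-1))^2\dd t}\leq K2^{-5j/4}\quad\text{for all }j\geq0\text{ and all }I.$$
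By a union bound and Kolmogorov's criterion, there is a $K=K(n)$ such that $\Prob(X^x\in G)\geq3/4$ for all constants $x\in[0,1]$.

Suppose that $\omega,\omega'\in G$ differ by at most $\eta\leq1$ on $[k-1,k]$, where $1\leq k\leq n$. Then $\abs{V_I(\omega)-V_I(\omega')}\leq C2^j\eta$ for $I\subset[k-1,k]$. Dividing by the length of $I$ and using the H\"older bound, we get
$$\abs{g(\omega)^2-g(\omega')^2}\leq C\left(2^{-j/4}+4^j\eta\right)\quad\text{on }[k-2,k-1].$$
Choose $2^{-j}$ comparable to $\eta^{4/9}$. Since $(g^2)'$ is bounded below on $[-K,K]$, it follows that $\abs{\omega-\omega'}\leq C\eta^{1/9}$ on $[k-2,k-1]$. For $\eta>1$ this is trivial.

After $n$ steps we find that paths in $G$ with initial values $0$ and $\delta$ have segments at time $n$ at distance at least $C_n^{-1}\delta^{9^n}$. Let $\Gamma$ be the set of segments at time $n$ of the paths in $G$ with initial value $0$. The function $f:=(1-C_n\delta^{-9^n}\operatorname{dist}(\cdot,\Gamma))^+$ satisfies $P_nf(0)\geq3/4$ and $P_nf(\delta)\leq1/4$. Finally, $\osc_{\delta^{10^n}}(f)\leq C_n\delta^{10^n-9^n}\to0$ as $\delta\to0$.
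\end{proof}

\end{document}
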